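# Design-Based Uncertainty under Partial Identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** In design-based analyses of experiments and quasi-experiments, the usual covariance estimator is only an upper bound on the true covariance. This is known to be harmless for tests with convex acceptance regions. That theory does not cover the adaptive moment inequality tests used for partially identified parameters and for sensitivity analysis in difference-in-differences. This paper proves a Gaussian comparison inequality for the conditional test of Andrews, Roth and Pakes. Applied to studentized inequalities, the test controls size under every conservative covariance at levels up to $e^{-2}\approx 0.135$, and this threshold is sharp. It is enough that the variances of the moments and of their pairwise differences be overstated. By contrast, the standard version of the test with nuisance parameters can have size one, and the resulting difference-in-differences confidence sets can have coverage as low as one half. Studentizing after the nuisance parameters are eliminated restores coverage uniformly over unknown treatment probabilities, while retaining exact size and insensitivity to slack moments.

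## 1 Introduction

Researchers who study a policy adopted by some U.S. states face two difficulties at once. The states were not sampled from a larger population, so it is natural to locate the uncertainty in the assignment of the policy. The policy was also not randomized, so its effect may be known only up to bounds on the selection bias. The first difficulty calls for design-based inference, and the second for inference under partial identification.

Rambachan and Roth (2026) provide a design-based framework in which units have unknown and unequal treatment probabilities. They show that familiar estimators are approximately normal and that the usual covariance estimator is conservative. The excess cannot be consistently estimated, and it can be large even when treatment effects are constant. They observe (Appendix E) that the sensitivity analysis of Rambachan and Roth (2023) carries over to their framework provided the underlying moment inequality test tolerates an overstated covariance. Their example of such a test uses least favorable critical values.

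Least favorable tests lose power whenever some inequalities are slack. For this reason, Rambachan and Roth (2023) use the conditional and hybrid tests of Andrews, Roth and Pakes (2023, henceforth ARP). Those tests condition on residuals that are independent of the test statistic under the *reported* covariance. When the reported covariance is only an upper bound, the independence fails, and so does the proof of validity.

In this paper, we ask whether conditional tests can nevertheless be used from the design-based perspective.

Our main result is that the conditional test based on studentized inequalities remains valid. It controls size for any number of inequalities, any pattern of slackness, and any true covariance below the reported one, at every level $\alpha\le e^{-2}$. At every level in $(e^{-2},1/2]$ it can fail. The result does not even require a matrix bound: upper bounds on the variance of each moment and of each difference of two moments suffice. It follows that the test is uniformly valid over finite populations, with no overlap condition on the treatment probabilities.

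We next show that the way nuisance parameters are handled is decisive. The linear programming versions of the conditional and hybrid tests can reject a true null with probability arbitrarily close to one. We give a difference-in-differences (DID) design with no treatment effects in which the corresponding confidence sets miss the truth at least half the time, whatever their nominal level. The remedy is to eliminate the nuisance parameters first and studentize second. This yields design-based confidence sets that need no tuning parameter and no simulation.

We conclude with two extensions: a valid hybrid test, and a bound for the quasi-likelihood ratio statistic that adapts to the number of active inequalities.

**Related work:** Conservative variance estimation in finite populations dates to Neyman (1923); see Abadie et al. (2020) and Klosin and Roth (2026) for recent treatments. Anderson's (1955) inequality converts a conservative covariance into valid inference for symmetric convex acceptance regions, a fact used by Cohen and Fogarty (2022). The closest result to ours is that of Fogarty (2026), who removes the symmetry requirement for convex sets of probability at least one half. His theorem covers least favorable tests. It can also be applied to each step of a Bonferroni procedure such as that of Romano, Shaikh and Wolf (2014), which spends part of the level on a first stage. It does not apply to the conditional test, whose acceptance region is not convex.

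The conditional test itself is not new. It is due to ARP, builds on Lee et al. (2016), and is closely related to the Kac–Rice test of Taylor, Loftus and Tibshirani (2016). Cox and Shi (2023) propose a different test with exact size that ignores slack moments. The validity results in these papers require a known or consistently estimable covariance.

## 2 Data-Generating Process

We adopt the framework of Rambachan and Roth (2026). There are $N$ units with fixed potential outcomes $Y_i(0),Y_i(1)\in\mathbb R^q$. We observe $D_i\in\{0,1\}$ and $Y_i=Y_i(D_i)$.

**Assumption 2.1.** For unknown $p_1,\dots,p_N\in[0,1]$, the probability that $D=d$ is proportional to $\prod_i p_i^{d_i}(1-p_i)^{1-d_i}$ if $\sum_i d_i=N_1$, and is zero otherwise.

The $p_i$ may be related to the potential outcomes in any way.

**Notation:** Let $N_0=N-N_1$ and $\pi_i=P(D_i=1)$. For weights $w_i$, write $\mathbb E_w$ and $\mathrm{Var}_w$ for the weighted finite-population mean and covariance. Let $\hat\beta$ be the difference between the treated and untreated means of $Y_i$, and let $\beta=E[\hat\beta]$. With $\hat S_d$ the sample covariance in arm $d$, define
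$$
\hat\Omega=\frac N{N_1}\hat S_1+\frac N{N_0}\hat S_0,\qquad 
\Omega_N=\frac N{N_1}\mathrm{Var}_\pi[Y_i(1)]+\frac N{N_0}\mathrm{Var}_{1-\pi}[Y_i(0)].
$$
We write $A\preceq B$ if $B-A$ is positive semi-definite. The standard normal density, distribution function and upper tail are $\phi$, $\Phi$ and $\bar\Phi$, and $z_\alpha=\bar\Phi^{-1}(\alpha)$.

**Assumption 2.2.** For a fixed $c_0>0$, we have $\min\{N_0,N_1\}\ge c_0N$, $\Omega_N\succeq c_0I$, and $N^{-1}\sum_i\|Y_i(d)\|^4\le 1/c_0$ for $d=0,1$.

Let $\mathcal F_N$ be the set of populations and assignment probabilities satisfying both assumptions.

**Example: Event studies.** Suppose treatment begins in period 1 and has no earlier effect. Let $Y_i$ stack the differences $Y_{it}-Y_{i0}$ for $t\neq0$, so that $\hat\beta$ is the vector of event-study coefficients. Then $\beta=\tau+\delta$, where
$$
\tau_t=\mathbb E_\pi[Y_{it}(1)-Y_{it}(0)],\qquad 
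\delta_t=\mathbb E_\pi[Y_{it}(0)-Y_{i0}(0)]-\mathbb E_{1-\pi}[Y_{it}(0)-Y_{i0}(0)].
$$
Here $\tau_t$ is the expected average effect on the treated, which is zero before treatment, and $\delta_t$ is the violation of parallel trends. A sensitivity analysis assumes that $\delta$ lies in a set $\Delta$ and reports a confidence set for $\theta=\ell'\tau$. ▲

The next lemma identifies the relevant limit problem. Part (a) is a uniform version of results in Rambachan and Roth (2026).

**Lemma 2.1.**

*(a) Every sequence of populations in $\mathcal F_N$ has a subsequence along which*
$$
\sqrt N(\hat\beta-\beta)\xrightarrow{d}\mathcal N(0,\Sigma),\qquad \hat\Omega\xrightarrow{p}\Omega,\qquad \Sigma\preceq\Omega,\qquad \Omega\succ0. \tag{1}
$$

*(b) Every pair with $0\preceq\Sigma\preceq\Omega$ and $\Omega\succ0$ arises in this way for some $c_0$.*

A design-based test must therefore guard against every $\Sigma\preceq\Omega$, including singular ones.

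## 3 Analysis of the Conditional Test

Consider the hypothesis
$$
H_0:\ a_j'\beta\le b_j\quad\text{for } j=1,\dots,k,
$$
where each $a_j\ne0$. The studentized moments and their reported correlations are
$$
X_j=\frac{\sqrt N(a_j'\hat\beta-b_j)}{(a_j'\hat\Omega a_j)^{1/2}},\qquad 
\hat\omega_{jl}=\frac{a_j'\hat\Omega a_l}{(a_j'\hat\Omega a_j)^{1/2}(a_l'\hat\Omega a_l)^{1/2}}.
$$
If $X_j$ is the largest moment, the conditional test rejects when
$$
\frac{\bar\Phi(X_j)}{\bar\Phi(V^{lo})}\le\alpha,\qquad V^{lo}=\max_{l:\,\hat\omega_{jl}<1}\frac{X_l-\hat\omega_{jl}X_j}{1-\hat\omega_{jl}}. \tag{2}
$$

It is useful to rewrite (2) as a requirement on the gaps between the largest moment and the others. For $x>z_\alpha$, define $t(x)>0$ by
$$
\bar\Phi(x-t(x))=\bar\Phi(x)/\alpha. \tag{3}
$$
For a symmetric nonnegative matrix $\nu$ with zero diagonal, let
$$
\mathcal R_\alpha(\nu)=\big\{x\in\mathbb R^k:\ \text{for some } j,\ \ x_j>z_\alpha\ \text{ and }\ x_j-x_l\ge\nu_{jl}\,t(x_j)\ \text{ for all } l\big\}.
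$$
Apart from the boundary case $X_j=z_\alpha$, condition (2) says that $X\in\mathcal R_\alpha(\hat\nu)$ with $\hat\nu_{jl}=1-\hat\omega_{jl}$. We take this as the definition of the test, and we do not reject if $\hat\Omega$ is singular. Note that $2\hat\nu_{jl}$ is the reported variance of $X_j-X_l$.

### 3.1 Size in the Normal Model

Our main result is the following comparison inequality.

**Proposition 3.1.** *Let $X$ be a possibly degenerate Gaussian vector in $\mathbb R^k$ such that*
$$
E[X_j]\le0,\qquad \mathrm{Var}(X_j)\le1,\qquad \mathrm{Var}(X_j-X_l)\le2\nu_{jl}\qquad\text{for all } j,l. \tag{4}
$$
*If $0<\alpha\le e^{-2}$, then $P(X\in\mathcal R_\alpha(\nu))\le\alpha$. More generally, for every $c\le\infty$,*
$$
P\big(X\in\mathcal R_\alpha(\nu),\ \max_jX_j\le c\big)\le\alpha\,P\big(\max_jX_j\le c\big). \tag{5}
$$

The proof replaces conditioning with a change of variables. Write $X_j=\mu_j+w_j'Z$ with $Z$ standard normal. Move each point at which moment $j$ triggers a rejection by $-t(X_j)w_j$. The gap requirement keeps points that belong to different moments from colliding. The move also multiplies Gaussian mass by at least $1/\alpha$. Since the image has mass at most one, the rejection region has mass at most $\alpha$.

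The restriction on $\alpha$ permits the 1, 5 and 10 percent levels. It cannot be relaxed.

**Proposition 3.2.** *Let $e^{-2}<\alpha\le1/2$ and $0<v<1$. Let $X\sim\mathcal N(0,vI_k)$, and let the reported covariance be the larger matrix $vI_k+(1-v)\mathbf 1\mathbf 1'$. For all sufficiently large $k$, the conditional test rejects with probability strictly greater than $\alpha$.*

**Remark 1 (Bounds computed one contrast at a time).** Condition (4) is of Sudakov–Fernique type and is weaker than a matrix inequality. The numbers $\nu_{jl}$ need not come from any covariance matrix. A researcher may therefore use a separate variance bound for each moment and each difference, such as the sharp bounds of Aronow, Green and Lee (2014) in a randomized experiment. By contrast, the tail comparison behind least favorable tests can fail under pairwise conditions alone (Fogarty 2026, Appendix A). ■

### 3.2 Design-Based Size and Power

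We now return to the finite population.

**Proposition 3.3.** *Fix $k$ and $0<\alpha\le e^{-2}$.*

*(a) We have*
$$
\limsup_{N\to\infty}\ \sup\ P\big(X\in\mathcal R_\alpha(\hat\nu)\big)\le\alpha,
$$
*where the supremum is over populations in $\mathcal F_N$ and over systems of at most $k$ inequalities for which $H_0$ holds.*

*For the remaining parts, fix the $a_j$ and suppose (1) holds.*

*(b) If $\Sigma=\Omega$, all inequalities bind, and no $a_j$ is a positive multiple of another, then the rejection probability converges to $\alpha$.*

*(c) Suppose $a_1'\Sigma a_1>0$, $\sqrt N(a_1'\beta-b_1)$ has a finite limit, and $\sqrt N(a_j'\beta-b_j)\to-\infty$ for $j\ge2$. Then the test agrees with the one-sided test $1\{X_1>z_\alpha\}$ with probability tending to one.*

Parts (b) and (c) are the familiar attractions of the conditional test. Part (a) shows that they need not be given up to obtain design-based validity.

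The gain can be substantial. Suppose there are twenty independent moments, nineteen are very slack, and $\Sigma=\Omega$. At the 5 percent level, the least favorable critical value is about $2.80$, while the conditional test uses $1.645$. An alternative that the conditional test detects with probability $0.80$ is detected by the least favorable test with probability $0.38$.

**Remark 2 (Other designs).** The proof of Proposition 3.3 uses the assignment mechanism only through (1). It therefore applies to clustered assignment, regression adjustment and instrumental variables whenever (1) holds. Rambachan and Roth (2026, Section 5) give limit theory for these cases. ■

## 4 Nuisance Parameters and Difference-in-Differences

### 4.1 Failure of the Linear Programming Tests

Let $U$ be a vector of sample moments with reported covariance $\Xi$ and reported standard deviations $\sigma$. The null hypothesis is that $E[U]\le H\psi$ for some nuisance parameter $\psi$. ARP use the statistic
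$$
\hat\eta=\max\{\gamma'U:\ \gamma\ge0,\ \gamma'H=0,\ \gamma'\sigma=1\}.
$$
Let $\hat\gamma$ be the optimal vertex. Let $[V^{lo},V^{up}]$ be the set of $w$ for which $\hat\gamma$ remains optimal at
$$
U+(w-\hat\eta)\,\frac{\Xi\hat\gamma}{\hat\gamma'\Xi\hat\gamma}. \tag{6}
$$
The *LP conditional test* rejects if $\hat\eta$ is positive and exceeds the $1-\alpha$ quantile of $\mathcal N(0,\hat\gamma'\Xi\hat\gamma)$ truncated to this interval.

The *LP hybrid test* fixes $\kappa\in(0,\alpha)$. It first rejects if $\hat\eta$ exceeds its $1-\kappa$ quantile under $U\sim\mathcal N(0,\Xi)$. Otherwise, it caps $V^{up}$ at that quantile and applies the conditional test at level
$$
\alpha_\kappa=(\alpha-\kappa)/(1-\kappa).
$$

**Proposition 4.1.** *Fix $0<\kappa<\alpha<1/2$. There is a problem with five moments, two nuisance parameters and $\Xi\succ0$ in which, for both LP tests, the supremum of the rejection probability over $U\sim\mathcal N(0,\Sigma)$ with $\Sigma\preceq\Xi$ equals one.*

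The reason is that the combinations $\gamma'U$ have unequal reported variances, so $V^{up}$ can be finite. The test then regards $\hat\eta$ as extreme whenever it is close to $V^{up}$, even if both are tiny relative to the reported standard error. An overstated covariance makes this event common.

The failure also occurs under a standard restriction from Rambachan and Roth (2023). Consider periods $t=-1,0,1,2$ and the target $\theta=\tau_2$. Combine their bound on second differences with their positive-bias restriction:
$$
\Delta=\{\delta:\ |\delta_{-1}+\delta_1|\le M,\ \ |\delta_2-2\delta_1|\le M,\ \ \delta_1\ge0,\ \ \delta_2\ge0\},\qquad M>0. \tag{7}
$$

**Proposition 4.2.** *Fix $0<\kappa<\alpha<1/2$. There is a sequence of populations satisfying Assumptions 2.1 and 2.2, with bounded outcomes, no treatment effects, $\delta\in\Delta$ and $\sum_i\pi_i(1-\pi_i)\to\infty$, along which the confidence set that inverts either LP test eventually covers $\theta$ with probability at most $1/2$.*

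These are worst-case constructions. They show that no design-based guarantee is available for the LP tests. They do not show that large distortions are typical.

### 4.2 Valid Sensitivity Analyses

Suppose $\Delta$ is a finite union of nonempty polyhedra $\Delta_m$, as it is for the smoothness and relative magnitudes restrictions of Rambachan and Roth (2023). For a candidate value $\theta_0$, the set
$$
B_m(\theta_0)=\{\delta+\tau:\ \delta\in\Delta_m,\ \ \tau_t=0\text{ for }t<0,\ \ \ell'\tau=\theta_0\}
$$
is a polyhedron. Its defining inequalities can be taken to be the combinations given by the vertices $\gamma$ above, after discarding those that do not involve $\beta$. Up to scale, these inequalities do not depend on the data.

Let $\mathcal C$ be the set of $\theta_0$ such that, for at least one $m$, the test of Section 3 does not reject $\beta\in B_m(\theta_0)$. The essential change from the LP test is that each combination is divided by its own standard error.

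**Corollary 4.1.** *If $\alpha\le e^{-2}$, then $\liminf_N\inf P(\theta\in\mathcal C)\ge1-\alpha$, where the infimum is over event-study populations in $\mathcal F_N$ with $\delta\in\Delta$.*

The number of vertices can be large in general, but it is small in leading cases. Under a bound on second differences alone, $B_m(\theta_0)$ is described by the pre-treatment restrictions and two further inequalities. One may also use any subset of the inequalities chosen in advance.

## 5 Extensions

### 5.1 Can the Conditional and Least Favorable Tests Be Combined?

The conditional test has low power when two inequalities are violated by similar amounts, which is why ARP recommend a hybrid. Let $\hat c$ be the $1-\kappa$ quantile of the maximum of a $\mathcal N(0,\hat\omega)$ vector. Consider the test that rejects when
$$
\max_jX_j>\hat c\qquad\text{or}\qquad X\in\mathcal R_{\alpha_\kappa}(\hat\nu). \tag{8}
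$$
This is ARP's hybrid for studentized inequalities, except that the second stage is not truncated at $\hat c$.

**Proposition 5.1.** *If $0<\kappa<\alpha\le e^{-2}$, then Proposition 3.3(a) and Corollary 4.1 hold for the test (8).*

### 5.2 Can the Quasi-Likelihood Ratio Statistic Be Used?

When many inequalities are slightly violated, the distance to the null set may be a more informative statistic than the maximum. Cox and Shi (2023) compare its square to a chi-squared quantile whose degrees of freedom equal the rank of the active inequalities. The change-of-variables argument gives a larger critical value that depends on the same rank and tolerates a conservative covariance. We state it in the normal model.

**Proposition 5.2.** *Let $K$ be a polyhedron, and let $\hat\beta\sim\mathcal N(\beta,\Sigma)$ with $\beta\in K$, $\Sigma\preceq\Omega$ and $\Omega\succ0$. Let $\rho=\min_{b\in K}\|\Omega^{-1/2}(\hat\beta-b)\|$, and let $r$ be the rank of the inequalities that bind at the minimizer. For every $s>0$,*
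$$
P\Big(\rho>\sqrt{(r-1)_+}+s\Big)\le e^{-s^2/2}.
$$

Taking $s=\sqrt{2\log(1/\alpha)}$ gives a level $\alpha$ test. Its critical value depends on the dimension and on the number of inequalities only through $r$.

## 6 Conclusion

Design-based inference supplies only an upper bound on the covariance of an estimator. This paper shows that such a bound is enough for conditional moment inequality inference at conventional levels, provided each inequality is studentized after nuisance parameters have been eliminated. Without that step, size control can fail completely. Sensitivity analyses for difference-in-differences can thus be given a design-based justification without returning to least favorable critical values.

Two questions remain open. We have not determined whether the Cox–Shi test with its original critical values is valid under a conservative covariance. Nor have we determined whether the truncation at $\hat c$ can be restored in (8).

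## Appendix A: Proofs for Results in Main Text

### Proof of Lemma 2.1

Let $\tilde\pi_i=\pi_i(1-\pi_i)$ and $s_N=\sum_i\tilde\pi_i$.

We first bound variances. For two units with $p_i,p_j\in(0,1)$, the covariance of $D_i$ and $D_j$ is a positive multiple of $e_{n-2}e_n-e_{n-1}^2$. Here $n$ is the number treated among the units with probabilities in $(0,1)$, and the $e$'s are the elementary symmetric polynomials in the odds of the other such units. By Newton's inequalities, this covariance is nonpositive. Since $\sum_iD_i$ is constant, for any scalars $g_i$,
$$
\mathrm{Var}\Big(\sum_iD_ig_i\Big)=\sum_{i<j}|\mathrm{Cov}(D_i,D_j)|\,(g_i-g_j)^2\le2\sum_i\tilde\pi_ig_i^2. \tag{9}
$$
By (9) and Assumption 2.2, the first and second sample moments in each arm have bounded means and variances of order $1/N$. Hence $\hat\Omega-\Omega_N\xrightarrow{p}0$. Pass to a subsequence along which $\Omega_N\to\Omega$ and $s_N/N$ converges.

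Next, write
$$
\sqrt N(\hat\beta-\beta)=N^{-1/2}\sum_i(D_i-\pi_i)G_i,\qquad G_i=\tfrac N{N_1}Y_i(1)+\tfrac N{N_0}Y_i(0).
$$
If $s_N/N\to0$, then (9) and the Cauchy–Schwarz inequality bound the total variance by
$$
2(s_N/N)^{1/2}\Big(N^{-1}\sum_i\|G_i\|^4\Big)^{1/2}\to0,
$$
so (1) holds with $\Sigma=0$.

Otherwise, pass to a further subsequence along which $\Sigma_N=(s_N/N)\mathrm{Var}_{\tilde\pi}[G_i]$ converges to some $\Sigma$. Fix a vector $a$, and let $g_i=a'G_i-\mathbb E_{\tilde\pi}[a'G_i]$ and $\sigma_N^2=\mathbb E_{\tilde\pi}[g_i^2]$.

We use the central limit theorem for rejective sampling (Hájek 1964; Berger 1998), in the form of Rambachan and Roth (2026, Proposition 3.3). It states that $\sum_i(D_i-\pi_i)g_i/(\sigma_N\sqrt{s_N})$ is asymptotically standard normal if $s_N\to\infty$ and, for all $\epsilon>0$,
$$
\sigma_N^{-2}\,\mathbb E_{\tilde\pi}\big[g_i^2\,1\{|g_i|>\epsilon\sigma_N\sqrt{s_N}\}\big]\to0.
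$$
If $a'\Sigma a>0$, this expression is at most $\mathbb E_{\tilde\pi}[g_i^4]/(\epsilon^2\sigma_N^4s_N)=O(1/N)$. If $a'\Sigma a=0$, then (9) shows that $\sqrt N a'(\hat\beta-\beta)\xrightarrow{p}0$. The Cramér–Wold device gives the normal limit.

To compare the matrices, set
$$
x_i=\tfrac N{N_1}a'\big(Y_i(1)-\mathbb E_\pi[Y_i(1)]\big),\qquad y_i=\tfrac N{N_0}a'\big(Y_i(0)-\mathbb E_{1-\pi}[Y_i(0)]\big).
$$
Then
$$
a'\Sigma_Na\le\frac1N\sum_i\tilde\pi_i(x_i+y_i)^2\le\frac1N\sum_i\big(\pi_ix_i^2+(1-\pi_i)y_i^2\big)=a'\Omega_Na,
$$
because the summands in the middle differ by $(\pi_ix_i-(1-\pi_i)y_i)^2$. This proves (a).

For (b), take $p_i=1/2$ and $N_1=N_0$. Let $(\xi_i,\zeta_i)$ run equally often through $\{-1,1\}^{2q}$, and set
$$
Y_i(d)=\tfrac12\big\{\Sigma^{1/2}\xi_i+(2d-1)(\Omega-\Sigma)^{1/2}\zeta_i\big\}.
$$
Then $\Sigma_N=\Sigma$ and $\Omega_N=\Omega$. ∎

### An auxiliary lemma

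Fix $0<\alpha\le1/2$ and let $L=\log(1/\alpha)$. For $x>z_\alpha$ and $v\in[0,1]$, define
$$
f_x(v)=\log\big(1-v\,t'(x)\big)+x\,t(x)-\tfrac12v\,t(x)^2.
$$

**Lemma A.1.** *The function $t$ is smooth, $t'<0$, and $t(x)\to\infty$ as $x\downarrow z_\alpha$. Moreover:*

*(a) If $L\ge2$, then $f_x(v)\ge L$ for all $x>z_\alpha$ and all $v\in[0,1]$.*

*(b) If $L<2$, then for all sufficiently large $x$ we have $f_x(v)<L$ for all $v\in[0,1)$.*

*Proof.* Smoothness and the limit at $z_\alpha$ are immediate from (3). Let $\lambda=\phi/\bar\Phi$ be the normal hazard rate, which is strictly increasing. Differentiating (3) gives
$$
1-t'(x)=\frac{\phi(x)}{\alpha\,\phi(x-t(x))}=\frac{\lambda(x)}{\lambda(x-t(x))}>1. \tag{10}
$$
Thus $t'<0$. The first equality in (10) says that $f_x(1)=L$. Also, $f_x$ is concave in $v$.

For (a), it therefore suffices to show that $f_x(0)=x\,t(x)\ge L$. For $x>0$, let $Q(x)=e^L\bar\Phi(x)-\bar\Phi(x-L/x)$. Then
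$$
Q'(x)=e^L\phi(x)\Big[\big(1+L/x^2\big)e^{-L^2/(2x^2)}-1\Big]\le0,
$$
since $L^2/2\ge L$. As $Q(\infty)=0$, we have $Q\ge0$. By (3), this says that $\bar\Phi(x-t(x))\ge\bar\Phi(x-L/x)$. Hence $t(x)\ge L/x$.

For (b), we use the standard facts that $\lambda(x)/x\to1$ and $\lambda'(x)\to1$ as $x\to\infty$. Equation (3) says that $\int_{x-t(x)}^x\lambda=L$, and $t$ is bounded for large $x$. Thus $x\,t(x)\to L$. By (10) and the mean value theorem, $-x^2t'(x)\to L$. It follows that
$$
x^2\,\frac{\partial f_x}{\partial v}(1)=\frac{-x^2t'(x)}{1-t'(x)}-\frac{x^2t(x)^2}2\ \longrightarrow\ L-\frac{L^2}2>0.
$$
By concavity, $f_x(v)<f_x(1)=L$ for all $v<1$ once $x$ is large. ∎

### Proof of Proposition 3.1

Write $X_j=X_j(Z)$, where $X_j(z)=\mu_j+w_j'z$ and $Z$ has the standard Gaussian law $\Gamma$ on $\mathbb R^k$. Let $v_j=\|w_j\|^2$. Condition (4) says that
$$
\mu_j\le0,\qquad v_j\le1,\qquad \nu_{jl}+w_j'w_l\ge\tfrac12(v_j+v_l). \tag{11}
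$$
Let $E_j$ be the set of $z$ such that $\max_lX_l(z)\le c$ and $j$ is the smallest index satisfying the condition in the definition of $\mathcal R_\alpha(\nu)$. The $E_j$ partition the event on the left of (5). On $\{X_j>z_\alpha\}$, define
$$
\Psi_j(z)=z-t(X_j(z))\,w_j.
$$

*Step 1: each map expands Gaussian mass.* If $w_j=0$, then $E_j$ is empty, because $\mu_j\le0<z_\alpha$. Otherwise, $\Psi_j$ fixes the components of $z$ orthogonal to $w_j$ and sends $x=X_j(z)$ to $x-v_jt(x)$. This is a strictly increasing function of $x$. Hence $\Psi_j$ is a diffeomorphism onto its image, with Jacobian $1-v_jt'(x)$.

The ratio of the Gaussian density at $\Psi_j(z)$ to that at $z$ is
$$
\exp\big\{t(x)\,w_j'z-\tfrac12v_jt(x)^2\big\},
$$
and $w_j'z=x-\mu_j\ge x$. By the change of variables formula and Lemma A.1(a),
$$
\Gamma(\Psi_j(E_j))\ge\int_{E_j}\exp\{f_{X_j(z)}(v_j)\}\,d\Gamma(z)\ge\Gamma(E_j)/\alpha. \tag{12}
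$$

*Step 2: the images overlap only on a null set.* Suppose $\Psi_j(z)=\Psi_l(\tilde z)=y$, where $z\in E_j$, $\tilde z\in E_l$ and $j\ne l$. Put
$$
x=X_j(z),\qquad \tilde x=X_l(\tilde z),\qquad t=t(x),\qquad \tilde t=t(\tilde x).
$$
Since $z-\tilde z=tw_j-\tilde tw_l$, we have $X_l(z)=\tilde x+t\,w_j'w_l-\tilde t\,v_l$. The gap condition $x-X_l(z)\ge\nu_{jl}t$ and (11) give the first inequality below, and the second follows by symmetry:
$$
x-\tilde x\ge\tfrac12t(v_j+v_l)-\tilde t\,v_l,\qquad \tilde x-x\ge\tfrac12\tilde t(v_j+v_l)-t\,v_j. \tag{13}
$$
Multiply the first by $t$ and the second by $\tilde t$, and add. This gives
$$
(t-\tilde t)(x-\tilde x)\ge\tfrac12(v_j+v_l)(t-\tilde t)^2\ge0.
$$
Because $t(\cdot)$ is strictly decreasing, we must have $x=\tilde x$ and $t=\tilde t$. Then (13) forces $v_j=v_l$.

If $w_j=w_l$, then $z=\tilde z$, which is impossible because $E_j$ and $E_l$ are disjoint. So $w_j\ne w_l$. Moreover, $X_j(y)=x-tv_j=X_l(y)$. Thus $y$ lies in the hyperplane $\{X_j=X_l\}$, which is $\Gamma$-null.

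*Step 3: the maximum does not increase.* Let $z\in E_j$, $x=X_j(z)$ and $t=t(x)$. For every $l$, the gap condition and (11) give
$$
X_l(\Psi_j(z))=X_l(z)-t\,w_j'w_l\le x-t(\nu_{jl}+w_j'w_l)\le x\le c.
$$

Summing (12) over $j$ and using Steps 2 and 3,
$$
\frac1\alpha\sum_j\Gamma(E_j)\le\Gamma\Big(\bigcup_j\Psi_j(E_j)\Big)\le P\big(\max_jX_j\le c\big).
$$
This is (5), and $c=\infty$ gives the first claim. ∎

### Proof of Proposition 3.2

Let $F$ and $g$ be the distribution function and density of $\mathcal N(0,v)$. Here $\nu_{jl}=v$ for $j\ne l$, so the rejection probability is
$$
k\int_{z_\alpha}^\infty g(x)\,F\big(x-vt(x)\big)^{k-1}dx.
$$
The map $x\mapsto y=x-vt(x)$ is an increasing bijection from $(z_\alpha,\infty)$ onto $\mathbb R$. It satisfies $g(y)\,dy=e^{f_x(v)}g(x)\,dx$. The rejection probability therefore equals $E[h(\max_jX_j)]$, where $h(y)=\exp\{-f_{x(y)}(v)\}$.

By Lemma A.1(b), there is a $y_0$ such that $h>\alpha$ on $(y_0,\infty)$. By continuity, $h\ge\alpha+\epsilon$ on $[y_0+1,y_0+2]$ for some $\epsilon>0$. Neither $y_0$ nor $\epsilon$ depends on $k$. Hence
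$$
E[h(\max_jX_j)]-\alpha\ge\epsilon\big\{F(y_0+2)^k-F(y_0+1)^k\big\}-\alpha F(y_0)^k,
$$
which is positive for large $k$. ∎

### Proof of Proposition 3.3

(a) Normalize $\|a_j\|=1$ and take a sequence attaining the limit superior. Pass to a subsequence along which the number of inequalities is constant, (1) holds, each $a_j$ converges, and
$$
\sqrt N(a_j'\beta-b_j)\to m_j\in[-\infty,0].
$$
Let $J=\{j:m_j>-\infty\}$. Then $\hat\nu$ converges in probability to a limit $\nu$, and $X_j\xrightarrow{p}-\infty$ for $j\notin J$. If $J$ is empty, the rejection probability tends to zero.

Otherwise, the subvector $X_J$ converges in distribution to a Gaussian vector $X^\infty$ with nonpositive mean. Let $\bar a_j$ be the limit of $a_j/(a_j'\Omega a_j)^{1/2}$. Since $\Sigma\preceq\Omega$, we have $\mathrm{Var}(X_j^\infty)\le1$ and
$$
\mathrm{Var}(X_j^\infty-X_l^\infty)\le(\bar a_j-\bar a_l)'\Omega(\bar a_j-\bar a_l)=2\nu_{jl}.
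$$
So $X^\infty$ satisfies (4).

Outside an event of vanishing probability, a rejection is triggered by an index in $J$, and so implies $X_J\in\mathcal R_\alpha(\hat\nu_{JJ})$. Since $t$ is continuous on $(z_\alpha,\infty)$, the closure of $\{(x,\nu):x\in\mathcal R_\alpha(\nu)\}$ adds only points with some $x_j=z_\alpha$. These points have probability zero under $X^\infty$, because each $X_j^\infty$ either has a density or is a nonpositive constant. The portmanteau theorem and Proposition 3.1 complete the proof.

(b) The limit $X^\infty$ is now centered with covariance $\omega$, the limit of $\hat\omega$, and $\omega_{jl}<1$ for $j\neq l$. Given the residuals $X_l^\infty-\omega_{jl}X_j^\infty$ and the event that $j$ is the maximizer, $X_j^\infty$ is standard normal truncated below at $V^{lo}$. The ratio in (2) is therefore uniformly distributed, as in ARP. It is also almost surely continuous in $(X,\hat\omega)$ at the limit, which gives the claim.

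(c) Here $X_1$ has a continuous limit law, $X_1-X_l\xrightarrow{p}\infty$ for $l\ge2$, and $\hat\nu_{1l}\le2$. The function $t$ is bounded on $[z_\alpha+\epsilon,\infty)$ for each $\epsilon>0$. So, outside an event of vanishing probability, the two tests disagree only if $z_\alpha<X_1<z_\alpha+\epsilon$. Let $\epsilon\downarrow0$. ∎

### Proof of Proposition 4.1

For $\Lambda>1$, let
$$
U=\big(G_0,\ \ G_0+G_1+\Lambda W_1,\ \ -\Lambda W_1,\ \ G_0+G_2+\Lambda W_2,\ \ -\Lambda W_2\big)'.
$$
Let $\Xi$ be the covariance of $U$ when $(G_0,G_1,G_2,W_1,W_2)$ is standard normal. Let $H$ have columns $(0,1,-1,0,0)'$ and $(0,0,0,1,-1)'$. There are three vertices, with values
$$
G_0,\qquad s(G_0+G_1),\qquad s(G_0+G_2),\qquad\text{where } s=\frac1{\Lambda+\sqrt{2+\Lambda^2}}<\frac12.
$$
Under the true distribution, set $G_0=W_1=W_2=0$ and $G_1=-G_2=\epsilon Z$, with $Z$ standard normal. Then $\Sigma\preceq\Xi$ whenever $\epsilon^2\le1/2$.

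By symmetry, suppose $Z>0$ and put $a=\epsilon Z$. The second vertex is uniquely optimal, and $\hat\eta=sa>0$. Moving along (6) adds a common amount $u$ to $G_0$ and $G_1$. The three values become $u$, $s(a+2u)$ and $s(u-a)$. The second remains optimal exactly when
$$
-2a\le u\le sa/(1-2s).
$$
As $\epsilon\to0$, this interval shrinks to a point, and the normal density on it becomes flat. The truncated probability above $\hat\eta$ thus converges to $s/(2-3s)$.

Choose $\Lambda$ so that this limit is below $\alpha_\kappa$. The hybrid's first-stage critical value is at least $z_\kappa>0$, so its cap eventually does not bind. For each $Z\ne0$, both tests therefore reject for all small $\epsilon$. Bounded convergence gives the result. ∎

### Proof of Proposition 4.2

*The population.* Let $m\to\infty$ through the odd integers. Set $n=m+16m^3$, $N=2n$ and $N_1=n$. Let
$$
(\delta_{-1},\delta_0,\delta_1,\delta_2)=(-3M/2,\ 0,\ M/2,\ 0),
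$$
which satisfies (7). Treatment has no effect on any unit. There are three groups.

- The first has $n-m$ units with $p_i=0$. Their outcomes are $Y_{it}=e_{it}$, where $e_i$ runs equally often through $\{-1,1\}^4$.
- The second has $n-m$ units with $p_i=1$. Their outcomes are $Y_{it}=e_{it}+\frac n{n-m}\delta_t$, with $e_i$ as before.
- The third has $2m$ units with $p_i=1/2$. Half have $Y_{i,-1}=1$ and half have $Y_{i,-1}=-1$. Their other outcomes are zero.

Exactly $m$ units of the third group are treated, and $\sum_i\pi_i(1-\pi_i)=m/2$. We have
$$
\hat\beta=(\delta_{-1}+\zeta,\ \delta_1,\ \delta_2)',
$$
where $\zeta$ is $2/n$ times the sum of $Y_{i,-1}$ over these $m$ units. The variable $\zeta$ is symmetric, and it is nonzero because $m$ is odd. Thus $\beta=\delta$ and $P(\zeta<0)=1/2$.

Uniformly over assignments, $\sqrt N\zeta\to0$ and $\hat\Omega\to\Omega=4(I_3+\mathbf 1\mathbf 1')$. Likewise $\Omega_N\to\Omega$, so Assumption 2.2 holds.

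*The test of the true value $\theta=0$.* Eliminate $\tau_1$ from the six inequalities in (7). This gives seven vertices. Their values are $\sqrt N$ times positive, convergent multiples of
$$
-\hat\beta_2,\quad -2\hat\beta_{-1}-\hat\beta_2-3M,\quad 2\hat\beta_{-1}+\hat\beta_2-3M,\quad \hat\beta_{-1}-M,\quad -\hat\beta_2-M,\quad -2M,\quad -2M.
$$
The last five values tend to $-\infty$. The first two are
$$
T_1=\frac{-\sqrt N\hat\beta_2}{\hat\sigma_0}=0,\qquad 
T_2=\frac{\sqrt N(-2\hat\beta_{-1}-\hat\beta_2-3M)}{2\hat\sigma_1+\hat\sigma_2}=\frac{-2\sqrt N\zeta}{2\hat\sigma_1+\hat\sigma_2}.
$$
Here $\hat\sigma_0$, $\hat\sigma_1$ and $\hat\sigma_2$ are the reported standard deviations of $\sqrt N$ times $\hat\beta_2$, $\hat\beta_{-1}+\hat\beta_1$ and $\hat\beta_2-2\hat\beta_1$. Their limits are $2\sqrt2$, $2\sqrt6$ and $2\sqrt6$.

The reported variance of $T_2$ tends to $7/27$, and its reported covariance with $T_1$ tends to $2/(3\sqrt3)$. The reported regression coefficient $\hat b$ of $T_1$ on $T_2$ therefore tends to $6\sqrt3/7>1$.

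On the event $\{\zeta<0\}$, we have $\hat\eta=T_2>0$ and $\hat\eta\to0$. Along (6), the first vertex has value $\hat b(w-\hat\eta)$, and the last five have bounded slopes. Hence, uniformly on this event,
$$
V^{up}=\frac{\hat b\,\hat\eta}{\hat b-1}\to0,\qquad V^{lo}\to-\infty.
$$
The $1-\alpha$ quantile of the truncated normal converges to $\sqrt{7/27}\,\Phi^{-1}((1-\alpha)/2)$, which is negative. The same holds with $\alpha_\kappa$ in place of $\alpha$, and the hybrid's cap is at least $z_\kappa$ and does not bind. For large $N$, both tests therefore reject whenever $\zeta<0$. ∎

### Proof of Corollary 4.1

If $\delta\in\Delta$, then $\beta\in B_m(\theta)$ for some nonrandom $m$. The event $\theta\notin\mathcal C$ implies that this true hypothesis is rejected. The number of inequalities defining $B_m(\theta)$ is bounded, so Proposition 3.3(a) applies. ∎

### Proof of Proposition 5.1

Use the subsequence from the proof of Proposition 3.3(a). The maximum of a $\mathcal N(0,\omega)$ vector has a continuous distribution function that is strictly increasing on $(0,\infty)$. Hence $\hat c$ converges in probability to its $1-\kappa$ quantile $c$, and $c\ge z_\kappa>0$.

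Fogarty (2026) proves that if a closed convex set has probability at least $1/2$ under a centered Gaussian law, then it has at least as much probability under any centered Gaussian law with a smaller covariance. Apply this to $\{x:\max_jx_j\le c\}$. Since the means are nonpositive,
$$
p^*:=P\big(\max_{j\in J}X_j^\infty>c\big)\le\kappa.
$$
Also, $P(\max_{j\in J}X_j^\infty=c)=0$. The portmanteau argument and (5) bound the limiting rejection probability by
$$
p^*+\alpha_\kappa(1-p^*)\le\kappa+\alpha_\kappa(1-\kappa)=\alpha.
$$
The statement about confidence sets follows as in Corollary 4.1. ∎

### Proof of Proposition 5.2

We move points along normals to $K$, as in Gaussian Steiner formulas (McCoy and Tropp 2014), but we do so in the space of the underlying noise.

After a linear change of coordinates, assume $\Omega=I$. Write $\hat\beta=x(Z)$, where $x(z)=\beta+Az$, $A=\Sigma^{1/2}\preceq I$, and $Z$ is standard normal. Let $\Pi$ be the projection onto $K$. On $\{\rho>s\}$, define
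$$
n=\frac{x-\Pi x}{\rho},\qquad \Psi(z)=z-sAn.
$$

The map $\Psi$ is injective. Indeed, suppose $\Psi(z)=\Psi(\tilde z)$. Then $x-\tilde x=sA^2(n-\tilde n)$. Convexity of $K$ gives $(\Pi x-\Pi\tilde x)'(n-\tilde n)\ge0$. Therefore
$$
\tfrac12(\rho+\tilde\rho)\|n-\tilde n\|^2\le(x-\tilde x)'(n-\tilde n)\le s\|n-\tilde n\|^2.
$$
Since $\rho,\tilde\rho>s$, we get $n=\tilde n$, and hence $z=\tilde z$.

Partition $\{\rho>s\}$ according to the set $J$ of inequalities that bind at $\Pi x$. On the piece indexed by $J$, we have $x-\Pi x=P_J(x-x_J)$. Here $P_J$ is the rank $r$ orthogonal projection onto the span of the binding normals, and $x_J$ is any fixed point at which those inequalities bind. So $\Psi$ agrees on this piece with a smooth map whose derivative is
$$
I-\frac s\rho\,A(P_J-nn')A.
$$
The matrix $A(P_J-nn')A$ has rank at most $r-1$ and eigenvalues in $[0,1]$. The Jacobian is therefore at least $(1-s/\rho)^{r-1}$.

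Because $\beta\in K$, we have $n'Az=n'(x-\beta)\ge\rho$. The Gaussian density at $\Psi(z)$ is thus at least $e^{s\rho-s^2/2}$ times that at $z$. Applying the area formula on each piece and using injectivity,
$$
E\Big[1\{\rho>s\}\,(1-s/\rho)^{r-1}\,e^{s\rho-s^2/2}\Big]\le1.
$$
Finally, $\log(1-s/\rho)\ge-s/(\rho-s)$. If $\rho-s>\sqrt{(r-1)_+}$, the logarithm of the integrand is therefore at least
$$
s\rho-\tfrac12s^2-s(\rho-s)=\tfrac12s^2.
$$
Markov's inequality completes the proof. ∎
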